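\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{Conjecturex}{Conjecture}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem*{Propositionx}{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\prf}{\par\noindent{\sc Proof.}\quad}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Sha}{{\rm Sha}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gal}{{\rm Gal}}
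\newcommand{\disc}{{\rm disc}\,}
\newcommand{\sep}{{\rm sep}}
\newcommand{\oK}{{\overline{K}}}

\begin{document}

\title[Jacobian Supersingular K3 Surfaces Are Unirational]
{Jacobian Supersingular K3 Surfaces Are Unirational: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zou's theorem that supersingular K3 surfaces of
Artin invariant at most $9$ in characteristic $p\geq5$ are unirational.
It needs neither twistor spaces nor a specially chosen elliptic fibration.
In Artin invariant $10$, we only reach surfaces that have an elliptic
fibration with a purely inseparable multisection.
Unirationality of all supersingular K3 surfaces is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

A complex K3 surface is never unirational.
Shioda \cite{shioda example} discovered that this fails in characteristic $p>0$,
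and proved that a unirational K3 surface must be {\em supersingular},
that is, of Picard rank $22$.
By work of Artin \cite{artin}, the N\'eron--Severi lattice of such a surface has
discriminant $-p^{2\sigma_0}$, where the {\em Artin invariant} $\sigma_0$ lies
between $1$ and $10$, and equals $10$ in general.
The converse to Shioda's result is an old problem.

\begin{Conjecturex}[Artin, Rudakov, Shafarevich, Shioda]
Every supersingular K3 surface is unirational.
\end{Conjecturex}

Early cases are Kummer surfaces in odd characteristic \cite{shioda results},
characteristic $2$ and $\sigma_0\leq6$ in characteristic $3$ \cite{rs},
and $\sigma_0\leq3$ in characteristic $5$ \cite{pho shimada}.
The conjecture for $p\geq5$ is the main theorem of Liedtke's article \cite{liedtke}.
However, Bragg and Lieblich \cite{bl points} showed that the purely inseparable
multisections needed there usually do not exist, and the theorem was withdrawn
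in an erratum.
Recently, Zou \cite{zou} proved the conjecture for $\sigma_0\leq9$, as well as for
surfaces that carry an elliptic fibration with supersingular generic fiber.

Our purpose is to give a simpler proof of these results for $p\geq5$.

\begin{Theoremx}
Let $X$ be a supersingular K3 surface over an algebraically closed field of
characteristic $p\geq5$. Assume that
\begin{enumerate}
\item $\sigma_0(X)\leq9$, or that
\item some elliptic fibration on $X$ has a purely inseparable multisection,
as happens if its geometric generic fiber is supersingular.
\end{enumerate}
Then, $X$ is unirational.
\end{Theoremx}

This falls short of the statement in \cite{liedtke}:
{\em we do not prove that the general surface with $\sigma_0=10$ is unirational.}
As far as we know, that case is open, see Remark \ref{rem: ten}.
\medskip

The strategy is Zou's.
One reduces to a surface $J$ with $\sigma_0=9$, which has a Jacobian elliptic fibration.
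The torsors under this fibration move with a parameter $s$, a phenomenon that was
noticed by Artin \cite{artin} and developed in \cite{liedtke} and \cite{bl twistor}.
The generic torsor $X$ is a K3 surface with $\sigma_0=10$, and multiplication by $p$
maps it to $J$.
A smooth rational curve $R\subset X$ depends rationally on $s$, up to $p$-power roots.
So $J$ is unirational as soon as the image of $R$ moves with $s$,
and to show this, one wants $R$ to be separable over the base of the fibration.

In \cite{zou}, the curve $R$ has degree $p$ over the base.
Its separability is deduced from the absence of purely inseparable multisections
on the generic torsor, which requires the generic fiber to be ordinary.
For $p\equiv2\bmod3$, a suitable fibration is then constructed by Kneser's neighbor method.
Our main simplification is to take $R$ of {\em large} degree instead,
where separability is forced by $c_2(X)=24$.

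\begin{Propositionx}
Let $X\to\PP^1$ be an elliptic fibration of index $p\geq5$ on a supersingular
K3 surface with $\sigma_0=10$.
Then, $X$ contains smooth rational curves of degree at least $12$ over $\PP^1$,
and all of these are separable over $\PP^1$.
\end{Propositionx}

As a result, every Jacobian fibration on $J$ will do, and we need not know whether
purely inseparable multisections exist.
There are two further simplifications.
First, we obtain the moving torsor from B\'ezout's theorem and the inequality
$22>h^{1,1}=20$, in place of the twistor lines of \cite{bl twistor}.
Second, we recover the torsor from the image of $R$ by writing down its cocycle,
in place of a finiteness argument based on the Lang--N\'eron theorem.
The steps that we share with \cite{zou} are proved in full,
and no result of \cite{liedtke} or \cite{zou} is assumed.
\medskip

The plan of the article is this:

In Section \ref{sec: fibrations}, we study elliptic fibrations on supersingular
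K3 surfaces of large Artin invariant and construct separable rational multisections.

In Section \ref{sec: torsors}, we construct the moving torsor and determine the field
of definition of its smooth rational curves.

In Section \ref{sec: unirational}, we prove the theorem and explain what is missing
for $\sigma_0=10$.

\section{Elliptic fibrations in large Artin invariant}
\label{sec: fibrations}

In this section, we collect the standard facts that we need, restrict the
singular fibers, and prove the proposition from the introduction.
Throughout the article, $k$ is an algebraically closed field of characteristic $p\geq5$.

\subsection{Lattices and singular fibers}
Let $X$ be a supersingular K3 surface over $k$, and let $N:=\NS(X)=\Pic(X)$.
A {\em root} is a class of square $-2$.
We use the following facts, for which see \cite[Chapters 2, 8, 9, 11, 17]{huybrechts}.

\begin{itemize}
\item[(K1)] The lattice $N$ is even of signature $(1,21)$, and it does not change
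under extension of $k$.
We have $N^\vee/N\cong(\ZZ/p\ZZ)^{2\sigma_0}$ with $1\leq\sigma_0\leq10$.
Thus, $pN^\vee\subseteq N$, and the form on $N/pN$ has rank $22-2\sigma_0$.
\item[(K2)] We have $h^0(\Omega^1_X)=0$ and $h^1(\Omega^1_X)=20$.
\item[(K3)] If $r$ is a root, then $r$ or $-r$ is effective.
An integral curve has negative square if and only if it is smooth and rational,
and then, its class is a root. We call it a {\em $(-2)$-curve}.
\item[(K4)] Up to sign, every primitive isotropic class is mapped to the fiber class
of an elliptic fibration $X\to\PP^1$ by a product of reflections in roots.
Every elliptic fibration on $X$ has primitive fiber class and no multiple fibers.
\end{itemize}

Given an elliptic fibration, we write $F$ for the class of a fiber and
$V\subseteq F^\perp$ for the span of all fiber components.
Then, $V/\ZZ F$ is the sum of the root lattices of the reducible fibers.
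For this and for Kodaira's list of fibers, see \cite{schuett shioda}.

\begin{Definition}
An elliptic fibration has {\em index} $n$ if $F\cdot N=n\ZZ$, and it is
{\em Jacobian} if it comes with a section.
A {\em multisection} is an integral curve that dominates the base.
We call it {\em separable} or {\em purely inseparable} if its function field is so
over that of the base.
\end{Definition}

\begin{Lemma}
\label{lem: jacobian}
If $\sigma_0\leq9$, then $X$ has a Jacobian elliptic fibration.
\end{Lemma}

\prf
An even indefinite lattice of rank $m$, whose discriminant group can be generated by
$m-3$ elements, contains a hyperbolic plane \cite[Corollary 1.13.5]{nikulin}.
This applies to $N$, and so, (K4) yields a fibration of index $1$.
Its generic fiber has a rational point by Riemann--Roch.
\qed\medskip

\begin{Lemma}
\label{lem: fibers}
Let $X\to\PP^1$ be an elliptic fibration.
Assume that $\sigma_0=10$, or that $\sigma_0=9$ and the fibration is Jacobian.
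Then, $V/\ZZ F$ has rank at most $2$.
In particular, all singular fibers are of type
${\rm I}_1$, ${\rm I}_2$, ${\rm I}_3$, ${\rm II}$, ${\rm III}$, or ${\rm IV}$,
and thus, reduced.
\end{Lemma}

\prf
By (K1), the form on $F^\perp$ has rank at most $2$ modulo $p$.
In the second case, one sees this by splitting off the hyperbolic plane spanned by
$F$ and the section.
Three vertices of the Dynkin diagram of $V/\ZZ F$ would span
$A_3$, $A_2\oplus A_1$, or $A_1^{\oplus3}$.
This is impossible, because their determinants $4$, $6$, $8$ are prime to $p$.
\qed\medskip

\subsection{Torsion points}
The next lemma will allow us to cancel a factor $p$ from a cocycle.

\begin{Lemma}
\label{lem: torsion}
Assume $\sigma_0=9$, and let $E$ over $k(t)$ be the generic fiber of a Jacobian
elliptic fibration on $X$.
Then, $E(k(t)^\sep)$ has no point of order $p$.
\end{Lemma}

\prf
Otherwise, $E$ is ordinary and admits a separable isogeny $E\to E'$ of degree $p$
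over $k(t)$.
The dual isogeny is inseparable, whence $j(E)=j(E')^p$.
By Lemma \ref{lem: fibers}, the poles of $j(E)$ have order at most $3<p$.
Thus, $j(E)$ is constant and there are no multiplicative fibers.
The Euler numbers of the fibers add up to $24$, and at most two fibers are reducible.
So, there is a fiber of type ${\rm II}$, which forces $j(E)=0$.
Then, $E$ has an automorphism $\zeta$ with $1+\zeta+\zeta^2=0$, which extends to $X$,
and $p\equiv1\bmod3$ because $E$ is ordinary.

The lattice $W$ spanned by $V$ and the zero section has discriminant prime to $p$.
Hence, $N^\vee/N$ is the discriminant group of $W^\perp\otimes\ZZ_p$.
Since $W^\perp\otimes\QQ\cong E(k(t))\otimes\QQ$, this group is killed by
$1+\zeta+\zeta^2$.
It is therefore the sum of the eigenspaces for the two primitive third roots of unity
in $\FF_p$.
Both are totally isotropic, and thus, of half the dimension.
The preimage of either in $N^\vee$ is unimodular, and it is even since it
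contains $N$ with odd index.
But there is no even unimodular lattice of signature $(1,21)$, as $8\nmid20$.
\qed\medskip

\begin{Remark}
Lemma \ref{lem: fibers} and its consequences for $j(E)$ appear in
\cite[Section 2.2]{zou}.
The second half of the last proof reproves a special case of Nygaard's theorem
\cite{nygaard} on non-symplectic automorphisms.
\end{Remark}

\subsection{Separable rational multisections}
We find curves of large degree for one fibration among the curves of smallest degree
for another one.

\begin{Proposition}
\label{prop: separable}
Assume $\sigma_0=10$, and let $f:X\to\PP^1$ be an elliptic fibration of index $p$.
\begin{enumerate}
\item Every $(-2)$-curve $R$ with $R\cdot F\geq12$ is a separable multisection.
\item Such curves exist.
\end{enumerate}
\end{Proposition}

\prf
The argument has four steps.
\medskip

{\sc Step 1}: Inseparable $(-2)$-curves have small degree.

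The differential $f^*\Omega^1_{\PP^1}\to\Omega^1_X$ is a section $df$ of $\Omega^1_X(2F)$.
By Lemma \ref{lem: fibers}, the fibers are reduced, and so, the zero scheme $Z$ of $df$
is finite. Its length is $c_2(\Omega_X^1(2F))=24$.
Let $R$ be a $(-2)$-curve and a multisection, and consider the twisted conormal sequence
$$
0\,\to\,\OO_R(2F-R)\,\to\,\Omega^1_X(2F)|_R\,\to\,\Omega^1_R(2F)\,\to\,0\,.
$$
If $R$ is not separable, then $df|_R$ is a non-zero section of the subbundle on the left,
with zero scheme $Z\cap R$.
Thus, $2R\cdot F+2\leq24$, which proves claim (1).
\medskip

{\sc Step 2}: A second fibration.

By assumption, $F\in pN^\vee$.
Since $F$ is primitive in $N$, there is a class $G\in pN^\vee\subseteq N$ with $G\cdot F=p$.
Its square is divisible by $2p$, and after adding a multiple of $F$, we have $G^2=0$.
The class $G$ is primitive, because $F\cdot N=p\ZZ$.
By (K4), there is an isometry $w$, up to sign a product of reflections in roots,
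such that $F':=w(G)$ is the fiber class of an elliptic fibration $f'$.
This fibration has index $p$, since $G\cdot N=p\ZZ$.

A reflection $x\mapsto x+(x\cdot r)r$ acts trivially on $pN^\vee/pN$.
Therefore, $F'\equiv\pm G\bmod pN$, and $F\cdot F'\equiv\pm p\bmod p^2$.
In particular, $F\cdot F'>0$.
\medskip

{\sc Step 3}: There are infinitely many $(-2)$-curves $R$ with $R\cdot F'=p$.

A form of rank $2$ over $\FF_p$ represents every non-zero value.
So, there is a class $x\in N$ with $x^2\equiv-2\bmod p$.
Adding a multiple of $w(F)\in pN^\vee$, we arrange that
\begin{equation}
\label{eq: x}
x^2\,\equiv\,-2\bmod p\qquad\mbox{and}\qquad x\cdot F'\,=\,p\,.
\end{equation}
Let $V'$ be the span of the fiber components of $f'$.
It has rank at most $3$ by Lemma \ref{lem: fibers}, whereas $F'^\perp$ has rank $21$.
Since \eqref{eq: x} is preserved by adding elements of $p\cdot F'^\perp$,
its solutions meet infinitely many cosets of $V'$.
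It suffices to find a $(-2)$-curve in each such coset $x+V'$.

As $(x+aF')^2=x^2+2ap$ and $x^2$ is even, the coset contains roots.
They are effective by (K3), having positive degree on $F'$.
Let $r$ be one of minimal degree with respect to an ample class, and regard it as an
effective divisor.
Since $r^2<0$, it has a component $R$ with $r\cdot R<0$.
Then, $R^2<0$, and so, $R$ is a $(-2)$-curve.
If $R$ were contained in a fiber of $f'$, then $r+(r\cdot R)R$ would be a root of
smaller degree in $x+V'$.
Hence, $R\cdot F'$ is a positive multiple of $p$.
From $r\cdot F'=p$, we conclude that $r-R$ is supported in fibers of $f'$,
that is, $R\in x+V'$.
\medskip

{\sc Step 4}: Conclusion.

Since $(F+F')^2>0$, the Hodge index theorem shows that only finitely many roots have a given
intersection number with $F+F'$.
Thus, all but finitely many of the curves from Step 3 satisfy $R\cdot F\geq12$,
which proves claim (2).
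\qed\medskip

\begin{Remark}
Step 1 is the usual count of singularities of a foliation along an invariant curve
\cite[Chapter 2]{brunella}.
The class $G$ and the passage from roots of degree $p$ to curves are as in
\cite[Section 2.1]{zou}, where the latter is applied to $f$ itself.
\end{Remark}

\section{Torsors and their families}
\label{sec: torsors}

In this section, we compare a Jacobian fibration with its torsors.
For a supersingular K3 surface, we then construct a torsor that depends on a parameter.

\subsection{Locally trivial torsors}
Let $E$ be an elliptic curve over a field, and let $T$ be an $E$-torsor whose class is
killed by $n\geq1$.
The push-out of $T$ along multiplication by $n$ is trivial,
and a trivialization gives a finite surjective morphism
\begin{equation}
\label{eq: pi}
\pi\,:\,T\,\to\,E\qquad\mbox{with}\qquad\pi(x+e)\,=\,\pi(x)+ne\,.
\end{equation}

Now, let $E$ over $k(t)$ be the generic fiber of a relatively minimal Jacobian elliptic
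surface $J\to\PP^1$.
We denote by $\Sha(E)\subseteq H^1(k(t),E)$ the group of torsors that have a point
\'etale locally around every point of $\PP^1$.
Equivalently, their minimal models have no multiple fibers.
For every field $K\supseteq k$, the Leray spectral sequence gives a homomorphism
\begin{equation}
\label{eq: brauer}
\Br(J_K)\,\to\,H^1(K(t),E)\,,
\end{equation}
which is functorial in $K$.
If $K$ is algebraically closed, then it is an isomorphism onto $\Sha(E_{K(t)})$,
see \cite[Section 4]{grothendieck}.

The following comparison is well known, see \cite{keum} for the complex case.

\begin{Proposition}
\label{prop: torsor}
Let $T\in\Sha(E)$ have order $n$, and let $X\to\PP^1$ be its minimal model.
Then, $X$ is a supersingular K3 surface if and only if $J$ is.
In this case, $X\to\PP^1$ has index $n$, restriction to $T$ identifies
$F^\perp/V$ with $E(k(t))$, and
$$
\disc\NS(X)\,=\,n^2\cdot\disc\NS(J)\,.
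$$
\end{Proposition}

\prf
The two surfaces are isomorphic \'etale locally over $\PP^1$.
So, they have the same fibers and the same Euler number.
By Noether's formula and the canonical bundle formula, either one is a K3 surface
if and only if this number is $24$. Assume that it is.

By Tsen's theorem, $\Br(k(t))=0$, and every rational point of the Picard scheme of $T$
comes from a divisor.
The component of degree $d$ is a torsor of class $d\cdot[T]$.
Hence, the index is $n$ and $F^\perp/V\cong E(k(t))$.

For $P\in E(k(t))$, let $D$ and $D'$ be $\QQ$-divisors on $X$ and $J$ that represent $P$
on the generic fibers and are orthogonal to all fiber components.
A finite base change that trivializes $T$ gives a smooth fibered surface, which maps to
$X$ and to $J$ with the same degree.
The pull-backs of $D$ and $D'$ are orthogonal to all vertical curves, and their classes
differ by a vertical one.
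Thus, $D^2=D'^2$.

So, for both surfaces, the definite lattice $F^\perp/\ZZ F$ is an extension of $E(k(t))$
by the same root lattice, with the same induced form on $E(k(t))\otimes\QQ$.
These data determine its rank and discriminant.
Finally, the rank of $\NS(X)$ exceeds that of $F^\perp/\ZZ F$ by $2$, and
$\disc\NS(X)=-n^2\cdot\disc(F^\perp/\ZZ F)$.
The same holds for $J$ with $1$ in place of $n$.
\qed\medskip

\subsection{A moving torsor}
From now on, $J$ is a supersingular K3 surface, and
$$
K\,:=\,\bigcup_{m\geq0}k(s^{1/p^m})
$$
is the perfect closure of $k(s)$.
The group $\Aut(\oK/k)$ acts on $\oK(t)$, fixing $t$, and thus, on $\Sha(E_{\oK(t)})$.
The next result goes back to Artin \cite{artin}, and its description by differential forms
to Milne \cite{milne duality}.
The weak version that we need follows by counting.

\begin{Proposition}
\label{prop: moving}
With these notations,
\begin{enumerate}
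\item $\Sha(E)$ contains an element of order $p$, and
\item there is an $E$-torsor $T$ over $K(t)$, killed by $p$, whose class over $\oK(t)$
lies in $\Sha(E_{\oK(t)})$ and is not fixed by $\Aut(\oK/k)$.
\end{enumerate}
\end{Proposition}

\prf
Let $M\supseteq k$ be a perfect field.
On the \'etale site of $J_M$, we have the exact sequence
$$
0\,\to\,\OO^\times/\OO^{\times p}\,\xrightarrow{\ {\rm dlog}\ }\,\Omega^1_{\rm cl}
\,\xrightarrow{\ \iota-C\ }\,\Omega^1\,\to\,0\,,
$$
where $\iota$ is the inclusion of the closed forms and $C$ is the Cartier operator
\cite[Proposition III.4.14]{milne}.
Since $H^0(\Omega^1)=0$, we find
$$
\Gamma(M)\,:=\,H^1(J_M,\OO^\times/\OO^{\times p})\,=\,
\ker\left(H^1(J,\Omega^1_{\rm cl})\otimes_kM\,\xrightarrow{\ \iota-C\ }\,
H^1(J,\Omega^1)\otimes_kM\right).
$$
Here, we have used that $\Omega^1_{\rm cl}$ is a coherent sheaf on the Frobenius twist of $J$.
The map $\iota$ is linear, $C$ is $p^{-1}$-linear, and the target has dimension $20$.
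We choose bases over $k$ and raise the equations $\iota(x)=C(x)$ to the $p$-th power.
This exhibits $\Gamma(M)$, functorially in $M$, as the group of $M$-points of a closed
subgroup $\Gamma$ of a vector group over $k$, cut out by $20$ equations of degree at most $p$.

On the other hand, the $p$-th power map of $\OO^\times$ yields an exact sequence
$$
0\,\to\,\Pic(J)/p\,\to\,\Gamma(M)\,\to\,\Br(J_M)[p]\,\to\,0\,.
$$
Thus, $\Gamma(k)$ has at least $p^{22}$ elements.
If it were finite, it would have at most $p^{20}$ by B\'ezout's theorem.
So, the unipotent group $\Gamma$ has positive dimension, and it contains a copy of $\GG_a$.

Since $\Pic(J)/p$ is finite, we can choose $c\in\GG_a(k)$ outside of it.
Its image under \eqref{eq: brauer} proves claim (1).
Let $T$ be the torsor attached to $s\in\GG_a(K)$.
An automorphism of $\oK$ over $k$ with $s\mapsto s+c$ changes the class of $T$ over $\oK(t)$
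by the image of $c$, which is non-zero.
This proves claim (2).
\qed\medskip

Together with \eqref{eq: pi} and Proposition \ref{prop: torsor}, the first claim gives
the following.

\begin{Corollary}
\label{cor: dominate}
A supersingular K3 surface $J$ with a Jacobian elliptic fibration is rationally dominated
by a supersingular K3 surface of Artin invariant $\sigma_0(J)+1$.
In particular, $\sigma_0(J)\leq9$.\qed
\end{Corollary}

\subsection{Fields of definition}
Let $T$ be as in Proposition \ref{prop: moving}(2), and let $X\to\PP^1_K$ be its minimal
regular model.
Since $K$ is perfect, $X_\oK$ is the minimal model of $T_{\oK(t)}$.
By Proposition \ref{prop: torsor}, it is a supersingular K3 surface of Artin invariant
$\sigma_0(J)+1$, and its fibration has index $p$.
The following descent statement has a counterpart in \cite{zou}.

\begin{Lemma}
\label{lem: descent}
If $\sigma_0(J)=9$, then every $(-2)$-curve on $X_\oK$ comes from a curve on $X$ that is
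isomorphic to $\PP^1_K$.
\end{Lemma}

\prf
The group $\Gal(\oK/K)$ acts on $N=\NS(X_\oK)$ through a finite quotient, and it preserves
the filtration $V\subseteq F^\perp\subseteq N$.
It acts trivially on $N/F^\perp$, since it fixes $F$.
It acts trivially on $F^\perp/V\cong E(\oK(t))$, since this group equals $E(k(t))$ by (K1).

To treat $V$, take $\pi$ as in \eqref{eq: pi} over $K(t)$, with $n=p$.
By the N\'eron mapping property, it extends to a morphism between the smooth loci of
$X\to\PP^1_K$ and $J_K\to\PP^1_K$.
\'Etale locally on the base, this is multiplication by $p$ followed by a translation.
By Lemma \ref{lem: fibers}, the fibers are reduced and their component groups have order
at most $3<p$.
Thus, $\pi$ gives a Galois-equivariant bijection between the components of the reducible
fibers of $X_\oK$ and those of $J_\oK$.
The latter are defined over $k$, and so, the action on $V$ is trivial.

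A unipotent automorphism of finite order of a lattice is the identity.
Hence, the action on $N$ is trivial.
A $(-2)$-curve is the only effective divisor in its class, and therefore descends to a
smooth conic over $K$.
This conic has a point by Tsen's theorem, because $K$ is algebraic over $k(s)$.
\qed\medskip

\section{Jacobian supersingular K3 surfaces are unirational}
\label{sec: unirational}

In this section, we prove the theorem from the introduction, and then discuss the
cases that it leaves out.

\subsection{Artin invariant at most nine}
By Lemma \ref{lem: jacobian} and Corollary \ref{cor: dominate}, these are exactly the
supersingular K3 surfaces that admit a Jacobian elliptic fibration.

\begin{Theorem}[Zou]
\label{thm: main}
A supersingular K3 surface $J$ with $\sigma_0(J)\leq9$ in characteristic $p\geq5$
is unirational.
\end{Theorem}

\prf
By Lemma \ref{lem: jacobian}, Corollary \ref{cor: dominate}, and descending induction,
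we may assume that $\sigma_0(J)=9$.
We fix any Jacobian elliptic fibration on $J$, and take $E$, $K$, $T$, $X$, and
$\pi:T\to E$ as in Lemma \ref{lem: descent} and its proof.
\medskip

{\sc Step 1}: A map from a rational surface.

By Proposition \ref{prop: separable} and Lemma \ref{lem: descent}, there is a separable
multisection $R\cong\PP^1_K$ of $X$.
Let $K(z)$ be its function field.
Applying $\pi$ to the generic point of $R$ and projecting from $J_K$ to $J$, we obtain a
$k$-morphism
$$
\varphi\,:\,{\rm Spec}\:K(z)\,\to\,J\,.
$$
If its image is the generic point, then $k(J)$ embeds into $k(s^{1/p^m},z)$ for some $m$,
and we are done.
\medskip

{\sc Step 2}: The map is dominant.

Otherwise, the image of $\varphi$ is the generic point of a multisection $D\subset J$,
and $\pi$ maps $R_\oK$ onto $D_\oK$.
Let $\gamma\in\Aut(\oK/k)$, and let $T'$, $\pi'$, $R'$ be the conjugates under $\gamma$
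of $T$, $\pi$, $R$, all taken over $\oK$.
Since $D$ is defined over $k$, also $\pi'$ maps $R'$ onto $D_\oK$.

Set $L:=\oK(t)$.
As $R$ and $R'$ are separable multisections, all geometric points of their generic fibers are
defined over $L^\sep$.
So, there are points $x\in T(L^\sep)$ and $x'\in T'(L^\sep)$ with
$\pi(x)=\pi'(x')=:P$.
For $g\in\Gal(L^\sep/L)$, we get from \eqref{eq: pi} that
$$
p\,(gx-x)\,=\,gP-P\,=\,p\,(gx'-x')\qquad\mbox{in }E(L^\sep)\,.
$$
By Lemma \ref{lem: torsion} for $J_\oK$, we may cancel $p$.
Thus, $T$ and $T'$ are defined by the same cocycle over $L$.
Since $\gamma$ was arbitrary, this contradicts Proposition \ref{prop: moving}(2).
\qed\medskip

\subsection{Artin invariant ten}
Here, we have a partial result only.
It uses the base change argument of \cite{liedtke}, and its last assertion recovers
\cite[Theorem B]{zou} for $p\geq5$.

\begin{Corollary}
\label{cor: ten}
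Let $X$ be a supersingular K3 surface in characteristic $p\geq5$ with an elliptic
fibration that has a purely inseparable multisection.
Then, $X$ is unirational.
Such a multisection exists if the geometric generic fiber is supersingular.
\end{Corollary}

\prf
Let $T$ be the generic fiber, $E$ its Jacobian, and $J$ the minimal model of $E$.
By (K4), we have $T\in\Sha(E)$, and so, $J$ is a supersingular K3 surface by
Proposition \ref{prop: torsor}.
Corollary \ref{cor: dominate} and Theorem \ref{thm: main} give an embedding
$k(J)\subseteq k(u,v)$.
By assumption, $T$ and $E$ become isomorphic over $k(t^{1/q})$ for some power $q$ of $p$.
Therefore,
$$
k(X)\,\subseteq\,k(X)(t^{1/q})\,\cong\,k(J)(t^{1/q})\,\subseteq\,k(u^{1/q},v^{1/q})\,.
$$
Finally, the order $n$ of $T$ is a power of $p$, since $n^2$ divides $\disc\NS(X)$.
If $E$ is supersingular, then \eqref{eq: pi} is purely inseparable, and the point
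above the origin gives the desired multisection.
\qed\medskip

\begin{Remark}
\label{rem: ten}
A surface with $\sigma_0=10$ has no Jacobian elliptic fibration.
It is thus the source of maps of the form \eqref{eq: pi}, but never their target,
and the proof of Theorem \ref{thm: main} does not apply to it.
Corollary \ref{cor: ten} does not close this gap: on a very general such surface,
no elliptic fibration has a purely inseparable multisection \cite{bl points}.
\end{Remark}

\subsection{Small characteristics}
We used $p\geq5$ to exclude quasi-elliptic fibrations and wild ramification, and in
Lemmas \ref{lem: fibers}, \ref{lem: torsion}, and \ref{lem: descent}.
For $p=3$, Theorem \ref{thm: main} is proved in \cite{zou}.
For $p=2$, the whole conjecture holds by \cite{rs}.

\end{document}
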